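\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\op}{{\rm op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Gaussian approximations of multiple integrals\\ in high dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a vector of $k$ multiple Wiener-It\^o integrals and the Gaussian vector with the same covariance. We show that their Hellinger distance is at most an absolute constant times the square root of the excess kurtosis, whatever the dimension, the covariance and the orders of the integrals. For bounded orders we also determine the exact size of the total variation distance. If a certain operator norm of the kernels is at most $k^{-a}$, for some $a>0$, this distance is comparable, uniformly in $k$, to the sum of the Hilbert-Schmidt norms of finitely many cumulant tensors. Mere boundedness of the operator norm is not enough. These results strengthen those of Peccati (2007), and extend the optimal total variation rate of Chen, Chen and Liu (2026) to growing dimension and to mixed orders. As an application, we find the sharp rate of Gaussian approximation of masked Wishart matrices under a mild condition on the maximal degree of the mask.
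\end{abstract}

\section{Introduction}

Let $\mathbf I(l)$, $l\ge1$, be a sequence of random vectors whose components are multiple Wiener-It\^o integrals, and let $\mathbf N(l)$ be a centered Gaussian vector with the covariance of $\mathbf I(l)$. Peccati \cite{P} characterized the asymptotic closeness of the two laws without assuming that the covariances converge. The dimension and the orders are fixed in that work, and closeness is meant in a weak sense. We study the following question: \textsl{how far apart are the two laws in total variation, when the dimension is free to vary as well?}

A linear change of variables (Section~\ref{S:pre}) reduces the problem to comparing a standard Gaussian vector $N$ in $\R^k$ with
\begin{equation}\label{F}
F=\big(I_{q_1}(f_1),\dots,I_{q_k}(f_k)\big),\qquad \E F_iF_j=\delta_{ij}.
\end{equation}
Let $\kappa_j$ be the tensor of the joint cumulants of order $j$ of $F$, let $\|\kappa_j\|$ be its Hilbert-Schmidt norm, and put
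\[
\Delta=\E\|F\|^4-k(k+2),\qquad \varepsilon_m=\sum_{j=3}^m\|\kappa_j\| .
\]
We also use an operator norm $\theta$ of the kernels, defined in \eqref{theta}. For double integrals, $\theta^2=\|\sum_if_i^2\|_\op$. Our answer has three parts.

\begin{description}
\item[(i)] $\TV(F,N)\le C\sqrt\Delta$ with an \textsl{absolute} constant $C$, and the same holds for the Hellinger distance.
\item[(ii)] If all $q_i\le q$ and $\theta\le k^{-a}$, then $\TV(F,N)\asymp\min(1,\varepsilon_m)$. The integer $m$ and the constants depend only on $q$ and $a$.
\item[(iii)] If $\theta$ is only bounded, then $\TV(F,N)$ may tend to $1$ while every $\|\kappa_j\|$ tends to $0$.
\end{description}
The rate in (ii) can be much smaller than $\sqrt\Delta$, and it can vanish while $\Delta\to\infty$. These statements should be compared with the following known results, which build on \cite{NuP,PT}.

\medskip
\noindent\textbf{Theorem 0.} \textsl{Let the dimension and the orders be fixed.}
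\begin{enumerate}
\item \cite{P} \textsl{Suppose that the variances of the components of $\mathbf I(l)$ stay in a compact subset of $(0,\infty)$. The Prokhorov distance between $\mathbf I(l)$ and $\mathbf N(l)$ tends to zero if and only if the fourth cumulant of each component does.}
\item \cite{NPS} \textsl{Along a sequence of vectors \eqref{F} converging in law to $N$, one has $\TV(F,N)=O(\sqrt{\Delta|\log\Delta|})$.}
\item \cite{CCL} \textsl{If moreover all the orders are equal, then eventually $\TV(F,N)\asymp\|\kappa_3\|+\|\kappa_4\|$. The constants may depend on the dimension, the order and the sequence.}
\end{enumerate}

For $k=1$, the total variation bound in (i) and the optimal rate are due to Nourdin and Peccati \cite{NP09,NP15}; see \cite{MPS} for scalar Edgeworth expansions. Dimension-free analogues of (i) are known for the quadratic Wasserstein distance \cite{LNP}. Point 3 relies on the superconvergence theorem of \cite{HMP}. The paper \cite{CCL} also treats Sobolev norms of densities, which we do not consider, and it leaves mixed orders open. In growing dimension, the sharp total variation results that we know concern particular models: Wishart matrices \cite{BDER,JL}, their masked versions \cite{BBH}, and Wishart tensors with or without added noise \cite{DK}.

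We borrow three devices: localization of the Malliavin matrix (see e.g.\ \cite{BCP}), coordinatewise chain rules in the spirit of \cite{BG}, and the iterated $\Gamma$ operators of \cite{NP10}. To keep the dimension out of the constants, we combine them with a triangular localization for (i), and with operator bounds on spaces of polynomials for (ii).

Section~\ref{S:pre} collects the tools. The results are stated in Section~\ref{S:main}, and the two principal ones are proved in Sections~\ref{S:p1} and~\ref{S:p2}. Section~\ref{S:app} deals with applications.

\section{Preliminaries}\label{S:pre}

The standard facts below can be found in \cite{NPbook,Nu}. Norms of tensors are Hilbert-Schmidt norms unless marked otherwise, and $\|G\|_p=(\E\|G\|^p)^{1/p}$. Constants implicit in $\lesssim$ and $\asymp$ never depend on the kernels, and depend on $k$ only where this is stated.

\begin{description}
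\item[Chaoses and Malliavin operators.] We work with an isonormal process over a real separable Hilbert space $\HH$. We write $J_p$ for the projection on the $p$th chaos, $D$ for the derivative, $\delta$ for its adjoint, and $L^{-1}=-\sum_{p\ge1}J_p/p$. For smooth $G$ and $u$,
\begin{equation}\label{sko}
\delta(Gu)=G\delta(u)-\ip{DG}{u},\qquad \E\,\delta(u)^2\le\E\|u\|^2+\E\|Du\|^2 .
\end{equation}
If $G=I_p(f)$ and $G'=I_{p'}(f')$, then $\delta DG=pG$. The product formula says that $GG'$ is the sum over $0\le r\le p\wedge p'$ of the terms $J_{p+p'-2r}(GG')=r!\binom pr\binom{p'}rI_{p+p'-2r}(f\widetilde\otimes_rf')$. It also gives
\begin{equation}\label{prod}
\begin{aligned}
\ip{DG}{DG'}&=\sum_r r\,J_{p+p'-2r}(GG'),\\
\ip{D^2G}{D^2G'}&=\sum_r r(r-1)J_{p+p'-2r}(GG').
\end{aligned}
\end{equation}
For a Hilbert space $K$, let $\cP_d(K)$ be the sum of the $K$-valued chaoses of order at most $d$, with the $L^2$ norm, and let $\cP_{-1}(K)=\{0\}$. By hypercontractivity, the $L^1$, $L^2$ and $L^4$ norms are equivalent on $\cP_d(K)$, with constants depending only on $d$.

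\item[Diagrams.] A joint cumulant of multiple integrals is a sum of complete contractions of the kernels. The sum runs over the pairings of their variables that pair no two variables of the same kernel and that connect all the kernels \cite{PTa}.

\item[Metrics and normalization.] We set $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and $d_H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\TV\le d_H\le\sqrt{2\TV}$. Let $\mathbf I$ be any nonzero vector of multiple integrals. The span of its components has an orthonormal basis $F$ of the form \eqref{F}, and $\mathbf I=AF$ with $A$ injective. The Gaussian vector $AN$ has the covariance of $\mathbf I$, and both distances between $\mathbf I$ and $AN$ equal those between $F$ and $N$. So \eqref{F} entails no loss of generality, even for singular covariances. The quantity $\Delta$ is then the excess kurtosis of $\mathbf I$ in the sense of Mardia.

\item[Fourth cumulants.] We have $\Delta=\sum_{i,j}\Delta_{ij}$, where $\Delta_{ij}$ is the joint cumulant of $(F_i,F_i,F_j,F_j)$. By \cite{NR},
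\begin{equation}\label{NR}
\Delta_{ij}=\sum_r\Big[q_i!\,q_j!\binom{q_i}r\binom{q_j}r\|f_i\otimes_rf_j\|^2+\|J_{q_i+q_j-2r}(F_iF_j)\|_2^2\Big],
\end{equation}
where $1\le r\le q_i\wedge q_j$ and $2r<q_i+q_j$. Put
\[
g_i=q_i^{-1/2}DF_i,\qquad V_{ij}=\ip{g_i}{g_j}-\delta_{ij},\qquad W_{ij}=\ip{Dg_i}{Dg_j}-(q_i-1)\delta_{ij}.
\]
These matrices are centered. Since $r\le q_i\wedge q_j$ in \eqref{prod}, formula \eqref{NR} yields
\begin{equation}\label{VW}
\E V_{ij}^2\le\Delta_{ij},\qquad \E\|DV_{ij}\|^2\le2(q_i\vee q_j)\Delta_{ij},\qquad \E W_{ij}^2\le(q_i\vee q_j)^2\Delta_{ij}.
\end{equation}

\item[The parameter $\theta$.] Let $k_p$ be the number of components of order $p$. For $1\le r\le p$ and $p<p'$, define
\begin{align*}
A_{p,r}&:\HH^{\otimes r}\to\R^{k_p}\otimes\HH^{\otimes(p-r)},& w&\mapsto(f_i\otimes_rw)_{i:\,q_i=p},\\
B_{p,p'}&:\R^{k_{p'}}\to\R^{k_p}\otimes\HH^{\otimes(p'-p)},& x&\mapsto\Big(\sum_{j:\,q_j=p'}x_j\,f_i\otimes_pf_j\Big)_{i:\,q_i=p}.
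\end{align*}
Bessel's inequality gives $\|A_{p,p}\|_\op\le1$. We set
\begin{equation}\label{theta}
\theta=\max\Big\{\max_{1\le r<p}\|A_{p,r}\|_\op,\ \max_{p<p'}\|B_{p,p'}\|_\op\Big\}.
\end{equation}
The operators $B_{p,p'}$ play no role when the orders are equal. If all $q_i\le q$, then
\begin{equation}\label{comp}
\min(1,\theta)^4\le\Delta\le k\|\kappa_4\|,\qquad \Delta\le C_q\,k\theta^2 .
\end{equation}
Indeed, for $r<p$ we have $\|A_{p,r}\|_\op^4\le\|A_{p,r}^*A_{p,r}\|^2=\sum_{q_i=q_j=p}\|f_i\otimes_rf_j\|^2\le\Delta$, and $\|B_{p,p'}\|^2\le\Delta$, both by \eqref{NR}. The second inequality is Cauchy-Schwarz. For the third, each term of \eqref{NR} has $r<q_j$ or $r<q_i$, and we sum first over the corresponding index.

\item[Gaussian analysis on $\R^k$.] Let $\gamma$ be the law of $N$. The Hermite tensors are defined by $e^{\ip xy-\|y\|^2/2}=\sum_j\ip{H_j(x)}{y^{\otimes j}}/j!$. For symmetric $b$, $\E\ip b{H_j(N)}^2=j!\|b\|^2$. Let $P_s$ be the Ornstein-Uhlenbeck semigroup, with generator $\cL=\tr\nabla^2-x\cdot\nabla$. Then $\nabla^jP_s=e^{-js}P_s\nabla^j$. Mehler's formula and Bessel's inequality give
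\begin{equation}\label{OU}
\|\nabla^jP_sh\|_\infty\le\sqrt{j!}\,(e^{2s}-1)^{-j/2}\|h\|_\infty .
\end{equation}
\end{description}

\section{Main results}\label{S:main}

Throughout, $F$ is as in \eqref{F}. The proofs of the first two theorems are given in Sections~\ref{S:p1} and~\ref{S:p2}.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that, for all $k$ and all $q_1,\dots,q_k$,
\[
\TV(F,N)\le d_H(F,N)\le C\sqrt\Delta .
\]
\end{theorem}

\begin{theorem}\label{T2}
Fix integers $q\ge2$ and $M\ge1$, and let $m=q(M+2)$. Suppose that all $q_i\le q$, and put
\[
Q=\sum_{j=3}^m\frac{\ip{\kappa_j}{H_j}}{j!},\qquad \omega=\sqrt\Delta\,\theta^M .
\]
Then, with a constant $C$ depending only on $q$ and $M$,
\begin{equation}\label{edge}
\sup_{|h|\le1}\Big|\E h(F)-\int h\,(1+Q)\,d\gamma\Big|\le C(\varepsilon_m^2+\omega).
\end{equation}
\end{theorem}

Hypercontractivity gives $\E|Q(N)|\asymp\varepsilon_m$. To obtain two-sided bounds we need one more estimate, which requires no assumption on $\theta$.

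\begin{proposition}\label{P3}
Let all $q_i\le q$, and let $m\ge3$. There are $c,C>0$, depending only on $q$ and $m$, such that $\TV(F,N)\le c$ implies $\varepsilon_m^2\le C\,\TV(F,N)$.
\end{proposition}

\begin{proof}
Let $1\le j\le m$, let $b$ be a symmetric unit tensor of order $j$, and put $Y=\ip b{H_j(F)}$ and $Y'=\ip b{H_j(N)}$. Since $Y\in\cP_{mq}(\R)$, the Paley-Zygmund inequality gives $\PP(|Y|\ge\|Y\|_2/2)\ge c_0(q,m)>0$. If $\TV(F,N)\le c_0/2$, then $\PP(|Y'|\ge\|Y\|_2/2)\ge c_0/2$. Hence $\|Y\|_2\lesssim1$ by Chebyshev's inequality. A maximal coupling of $F$ and $N$ now gives
\[
|\E Y|=|\E Y-\E Y'|\le(\|Y\|_2+\|Y'\|_2)\,\TV(F,N)^{1/2}.
\]
Thus $a_j=\E H_j(F)$ satisfies $\|a_j\|\lesssim\TV(F,N)^{1/2}$. As formal series in $y$,
\[
\sum_{j\ge3}\frac{\ip{\kappa_j}{y^{\otimes j}}}{j!}=\log\Big(1+\sum_{j\ge1}\frac{\ip{a_j}{y^{\otimes j}}}{j!}\Big).
\]
So $\kappa_j$ is a universal linear combination of symmetrized nonempty tensor products of $a_1,\dots,a_j$, and the claim follows.
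\end{proof}

\begin{theorem}\label{T4}
Let $q\ge2$, and suppose that all $q_i\le q$.
\begin{enumerate}
\item With $M$, $m$ and $\omega$ as in Theorem~\ref{T2}, and constants depending on $q$ and $M$,
\[
c\min(1,\varepsilon_m)-C\omega\le\TV(F,N)\le C(\varepsilon_m+\omega).
\]
\item Let $a>0$ and $m=q\lceil9+5/(2a)\rceil$. If $\theta\le k^{-a}$, then, with constants depending only on $q$ and $a$,
\[
\TV(F,N)=\tfrac12\E|Q(N)|+O(\varepsilon_m^2),\qquad \TV(F,N)\asymp\min(1,\varepsilon_m).
\]
\item With no condition on $\theta$, $\TV(F,N)\asymp\min(1,\varepsilon_{12q})$, with constants depending only on $q$ and $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{edge}, $|2\TV(F,N)-\E|Q(N)||\lesssim\varepsilon_m^2+\omega$. This gives the upper bound in Point 1, because $\TV\le1$. For the lower bound, either $\TV(F,N)\gtrsim1$, or $\varepsilon_m^2\lesssim\TV(F,N)$ by Proposition~\ref{P3}. In the second case $\varepsilon_m\lesssim\TV(F,N)+\omega$.

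For Point 2, take $M=\lceil7+5/(2a)\rceil$. We may assume $\theta>0$, since otherwise $\Delta=0$ and $F$ is Gaussian. As $k\le\theta^{-1/a}$, \eqref{comp} gives
\[
\varepsilon_m\ge\theta^{4+1/a},\qquad \omega\lesssim\theta^{M+1-1/(2a)}\le\varepsilon_m^2 .
\]
We conclude as for Point 1.

For Point 3, apply Point 2 with $a=1$ when $\theta\le1/k$. When $\theta>1/k$, \eqref{comp} gives $\varepsilon_{12q}\ge k^{-5}$. Both sides are then bounded below in terms of $q$ and $k$, by Proposition~\ref{P3}.
\end{proof}

In particular, consider a sequence of vectors with bounded orders and arbitrary dimensions, such that $\theta\le k^{-a}$. Then $\TV\to0$ if and only if $\varepsilon_m\to0$, and if and only if $\|\kappa_j\|\to0$ for all $j\ge3$. For equal orders, the higher cumulants are controlled by contractions.

\begin{corollary}\label{C5}
Suppose that all $q_i=q\ge2$, and let
\[
\rho^2=\max_{1\le r<q}\ \sum_{i,j,i',j'}\ip{f_i\otimes_rf_j}{f_{i'}\otimes_rf_{j'}}^2 .
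\]
Then $\|\kappa_j\|\le C_{q,j}\,\rho^{j/4}$ for every $j\ge4$. Moreover, $\varepsilon_m$ can be replaced by $\|\kappa_3\|+\|\kappa_4\|$ in the two-sided estimate of Point 3 of Theorem~\ref{T4}. The same is true for Point 2, provided that the kernels have nonnegative coordinates in some orthonormal basis of $\HH$.
\end{corollary}

\begin{proof}
View $S=\sum_if_i\otimes f_i$ as a symmetric tensor of order $q$ over $\HH\otimes\HH$. Then $\rho=\max_{1\le r<q}\|S\otimes_rS\|$. Consequently $S$, seen as an operator from $r$ variables to $q-r$ variables, has norm at most $\rho^{1/2}$ for $1\le r<q$.

Each diagram in $\kappa_j$ is a connected loopless $q$-regular multigraph on $j$ vertices. The squared norm of its contribution is the value of the same diagram with $S$ at every vertex. We show that this value is at most $\rho^{j/2}$.

Choose a maximal family of disjoint pairs of adjacent vertices. No two vertices share all their $q$ edges, so each pair, once contracted, has norm at most $\rho$. All the neighbors of an unpaired vertex $v$ are paired. Suppose that they lie in a single pair $\{a,b\}$. Then $v$ is adjacent to both $a$ and $b$, and a count of edges shows that no other unpaired vertex has this property for the same pair. Since $j\ge4$, one of $a,b$, say $b$, has an edge leaving $\{a,b,v\}$. Contracting $a$ with $v$, and then applying $b$ as an operator, shows that the triple has norm at most $\rho^{3/2}$.

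Call these pairs and triples groups. Each remaining vertex is adjacent to at least two groups. Order the groups arbitrarily, place each remaining vertex just after the first group adjacent to it, and contract in this order. A group multiplies the norm by at most its own norm. A single vertex has both earlier and later neighbors, so it multiplies the norm by at most $\rho^{1/2}$. This proves the first claim.

For the other two, it suffices to have $\rho\lesssim\|\kappa_4\|$. In fixed dimension, \eqref{NR} and \eqref{comp} give $\rho\le\Delta\le k\|\kappa_4\|$. For nonnegative kernels, all the diagrams in $\kappa_4$ are entrywise nonnegative, and the tensors defining $\rho$ are among them.
\end{proof}

We next show that a condition on $\theta$ is needed. The example is a version of the spiked tensor model \cite{RM}. The gap between low-degree and arbitrary tests that it exploits is well known; see \cite{DK} for its role in central limit theorems.

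\begin{proposition}\label{P6}
There is a sequence of vectors \eqref{F} in the third chaos such that $\theta$ is bounded, $\|\kappa_j\|\to0$ for every $j\ge3$, and $\TV(F,N)\to1$.
\end{proposition}

\begin{proof}
Let $X,Y,Z$ be independent standard Gaussian vectors in $\R^n$. Let $k=n^3$, $\lambda=A/n$ and
\[
F=\lambda\,X\otimes Y\otimes Z+\sqrt{1-\lambda^2}\,G .
\]
Each entry of $G$ is a normalized sum of $\ell$ third Hermite polynomials of new independent Gaussian variables. We take $\ell=\ell(n)$ so large that $\|\kappa_j(G)\|\le1/n$ for $3\le j\le n$.

Directly from \eqref{theta}, $\theta\lesssim\lambda n+\ell^{-1/2}$. The $j$th cumulant tensor of $X\otimes Y\otimes Z$ is a sum of $O_j(1)$ tensors with entries in $\{0,1\}$, each having at most $n^{3j/2}$ nonzero entries. Hence $\|\kappa_j\|\le C_jA^jn^{-j/4}+1/n\to0$.

Let $T(u)$ be the maximum of $\ip u{x\otimes y\otimes z}$ over unit vectors $x,y,z$. A union bound over nets of the sphere gives an absolute $C_0$ such that $\PP(T(N)\le C_0\sqrt n)\to1$. Testing $F$ in the directions of $X,Y,Z$ gives $T(F)\ge(A-o(1))\sqrt n$ with probability tending to one. Take $A=2C_0$.
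\end{proof}

\noindent\textbf{Remarks.} (i) Theorem~\ref{T1} is sharp in every dimension. For independent components $F_i=(2n)^{-1/2}\sum_{s\le n}(X_{is}^2-1)$, one has $\Delta=12k/n$, $\|\kappa_3\|^2=8k/n$ and $\theta^2=1/(2n)$. Theorem~\ref{T4} gives $\TV(F,N)\asymp\sqrt\Delta$, uniformly in $k\le n$, for large $n$.

(ii) Theorem~\ref{T1} implies the sufficiency part of Point 1 of Theorem 0. There, vanishing fourth cumulants force $\Delta'=\E\|\mathbf I(l)\|^4-\E\|\mathbf N(l)\|^4\to0$ \cite{NR}. Project on the eigenspaces of the covariance with eigenvalues at least $\tau>0$. By the positivity in \eqref{NR}, the normalized projection has $\Delta\le\Delta'/\tau^2$. The discarded part has second moment at most $k\tau$, and $\tau$ is arbitrary.

(iii) Point 3 of Theorem~\ref{T4} settles the total variation rate for mixed orders. Higher cumulants are really needed, as suggested in \cite{CCL}. Let $p\ge4$, $F_1=X$ and $F_2=aH_p(X)/\sqrt{p!}+\sqrt{1-a^2}\,G$. Here $G$ is an independent normalized element of the $p$th chaos whose third and fourth cumulants are $O(a^2)$. Then $\|\kappa_3\|+\|\kappa_4\|=O(a^2)$, whereas $\|\kappa_{p+1}\|\ge a\sqrt{p!}$, so that $\TV(F,N)\gtrsim a$.

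(iv) We do not know whether the nonnegativity assumption in Corollary~\ref{C5} can be removed.

\section{Proof of Theorem \ref{T1}}\label{S:p1}

All constants in this section are absolute. Arrange the components so that $q_1\le\dots\le q_k$. We shall move one coordinate at a time while keeping the earlier ones fixed. The localization for the $i$th step then involves only orders up to $q_i$, which is why the orders disappear from the estimates.

Let $V^{(i)}$ and $W^{(i)}$ be the upper left $i\times i$ blocks of $V$ and $W$. Set
\[
Z^2=\sum_{a,b}\frac{\|DV_{ab}\|^2}{q_a\vee q_b},\qquad Y^2=\sum_{a,b}\frac{W_{ab}^2}{(q_a\vee q_b)^2}.
\]
By \eqref{VW}, $\E(\|V\|^2+Y^2+Z^2)\le4\Delta$.

\medskip\noindent\textbf{Dual vectors.} Fix $i$, write $G=\mathrm{Id}+V^{(i)}$, and work on the event $\|V^{(i)}\|_\op<1/2$. For $a\le i$, put
\[
v_a^{(i)}=\sum_{b\le i}(G^{-1})_{ab}\,g_b,\qquad y_a^{(i)}=v_a^{(i)}-g_a,\qquad (\beta_a^{(i)})^2=\sum_{b\le i}V_{ab}^2 .
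\]
Then $\ip{v_a^{(i)}}{g_b}=\delta_{ab}$ for $b\le i$. We have $y_a^{(i)}=-\sum_bc_bg_b$, where $c$ is the $a$th row of $V^{(i)}G^{-1}$. Moreover
\begin{gather*}
\|c\|\le2\beta_a^{(i)},\qquad Dc=(DV^{(i)})_{a\cdot}\,G^{-1}-c\,(DV^{(i)})\,G^{-1},\\
\Big\|\sum_bc_bDg_b\Big\|^2\le\|c\|^2\big(q_i+\|W^{(i)}\|\big).
\end{gather*}
The Gram matrix $G$ of $g_1,\dots,g_i$ has norm at most $3/2$. Therefore $\|y_a^{(i)}\|\lesssim\beta_a^{(i)}$ and
\begin{equation}\label{dual}
\|Dy_a^{(i)}\|^2\lesssim\sum_{b\le i}\|DV_{ab}\|^2+(\beta_a^{(i)})^2\big(\|DV^{(i)}\|^2+q_i+\|W^{(i)}\|\big).
\end{equation}
In this section we only use $a=i$, and write $v_i,y_i,\beta_i$.

\medskip\noindent\textbf{Localized integration by parts.} Fix a smooth nonincreasing function $\eta:[0,\infty)\to[0,1]$ with $\eta(0)=1$ and $\eta=0$ on $[1/5,\infty)$. Let $s_i=\|V^{(i)}\|^2$, $\chi_i=\eta(s_i)$ and $\chi_0=1$. Then $\chi_i\le\chi_{i-1}$ and $\E(1-\chi_k^2)\lesssim\Delta$. The field $\chi_iy_i$, extended by zero, is smooth. Define
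\[
R_i=q_i^{-1/2}\big(\delta(\chi_iy_i)-\ip{D\chi_i}{g_i+v_i}\big).
\]
Since $\delta(g_i)=\sqrt{q_i}F_i$, \eqref{sko} gives $q_i^{-1/2}\delta(\chi_i^2v_i)=\chi_i^2F_i+\chi_iR_i$. Hence, for $\varphi\in C_c^\infty(\R^i)$ evaluated at $(F_1,\dots,F_i)$,
\begin{equation}\label{ibp1}
\E\big[\chi_i^2(\partial_i\varphi-F_i\varphi)\big]=\E[\chi_iR_i\,\varphi].
\end{equation}
We claim that
\begin{equation}\label{sumR}
\sum_i\E R_i^2\lesssim\Delta .
\end{equation}
Let $\mathcal I=\{i:s_i<1/4\}$, a random initial segment of $\{1,\dots,k\}$. Then $\sum_{i\in\mathcal I}\beta_i^2\le\min(1,\|V\|^2)$. We have
\[
D\chi_i=2\eta'(s_i)\sum_{a,b\le i}V_{ab}\,DV_{ab},\qquad \|DV^{(i)}\|^2\le q_iZ^2,\qquad \|W^{(i)}\|\le q_iY .
\]
In particular $\|D\chi_i\|^2\lesssim q_iZ^2$. By \eqref{dual},
\[
\sum_i\frac{\|\chi_iy_i\|^2+\|D(\chi_iy_i)\|^2}{q_i}\lesssim Z^2+\sum_{i\in\mathcal I}\beta_i^2(1+Y+Z^2)\lesssim Z^2+\|V\|^2+\|V\|\,Y .
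\]
Together with \eqref{sko}, this handles the first term of $R_i$.

For the second term, the vectors $v_i$, $i\in\mathcal I$, are orthogonal and have squared norms at most $2$. The vectors $g_i$, $i\in\mathcal I$, have a Gram matrix of norm at most $3/2$. Thus $\sum_{i\in\mathcal I}\ip x{g_i+v_i}^2\lesssim\|x\|^2$ for every $x\in\HH$. By Cauchy-Schwarz,
\[
\sum_i\frac{\ip{D\chi_i}{g_i+v_i}^2}{q_i}\lesssim\sum_{a,b}\sum_{i\in\mathcal I}\frac{\ip{DV_{ab}}{g_i+v_i}^2}{q_a\vee q_b}\lesssim Z^2 .
\]
This proves \eqref{sumR}.

\medskip\noindent\textbf{A chain rule.} In the rest of the proof $\gamma$ denotes the standard Gaussian measure in the relevant dimension. The Malliavin matrix of $(F_1,\dots,F_i)$ is invertible where $\chi_i>0$. By the Bouleau-Hirsch criterion \cite[Section 2.1]{Nu}, the law of this vector under $\chi_i^2\,\PP$ has a density $\pi_i$ with respect to $\gamma$. Put $\pi_0=1$ and $\phi_i=\sqrt{1+\pi_i}$.

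By \eqref{ibp1}, $\pi_i$ has a weak derivative $\partial_i\pi_i$, and $-\partial_i\pi_i$ is the density of the image of $\chi_iR_i\,\PP$. By Cauchy-Schwarz, $(\partial_i\pi_i)^2\le\pi_i\pi_i'$, where $\pi_i'$ is the density of the image of $\mathbf 1_{\{\chi_i>0\}}R_i^2\,\PP$. It follows that $\int(\partial_i\phi_i)^2d\gamma\le\E R_i^2/4$.

Let $\sigma_i$ be the variance of $\phi_i$ in the variable $x_i$. The one-dimensional Gaussian Poincar\'e inequality gives $\int\sigma_i\,d\gamma\le\E R_i^2/4$. Also, $\int\pi_i\,\gamma(dx_i)=\pi_{i-1}-e_i$, where $e_i\ge0$ and $\int e_i\,d\gamma=\E(\chi_{i-1}^2-\chi_i^2)$. Since $\phi_{i-1}\ge1$,
\[
\int\phi_i\,\gamma(dx_i)=\sqrt{\phi_{i-1}^2-e_i-\sigma_i}\ \ge\ \phi_{i-1}-e_i-\sigma_i .
\]
Integrating, summing over $i$ and using \eqref{sumR}, we obtain $\int\phi_k\,d\gamma\ge\sqrt2-C\Delta$. Now $\int\phi_k^2\,d\gamma\le2$, and $|\sqrt x-1|\le(1+\sqrt2)|\sqrt{1+x}-\sqrt2|$ for $x\ge0$. Hence
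\[
\int(\sqrt{\pi_k}-1)^2d\gamma\lesssim\int(\phi_k-\sqrt2)^2d\gamma\le4-2\sqrt2\int\phi_k\,d\gamma\lesssim\Delta .
\]
Finally, the measure $\pi_k\gamma$ lies below the law of $F$. Their squared Hellinger distance is therefore at most the difference of their masses, which is $\E(1-\chi_k^2)\lesssim\Delta$. The triangle inequality concludes the proof. \qed

\section{Proof of Theorem \ref{T2}}\label{S:p2}

Write $\varepsilon=\varepsilon_m$. The left side of \eqref{edge} is $O(1+\varepsilon)$, so we may assume $\varepsilon\le1$ and $\omega\le1$. By \eqref{comp} we then have $\theta\le1$. We may also assume $\theta>0$, for otherwise $F$ is Gaussian.

In the lemmas below, $K$ is any finite-dimensional Euclidean space. Constants may depend on $q$, $M$ and the integers $d,n,s$ in the statements, but not on $k$ or $K$.

\begin{lemma}\label{Lop}
\begin{enumerate}
\item The map $\Lambda G=(\ip{DG}{DF_i})_{i\le k}$ splits as $\Lambda_0+\Lambda_1$, where, for every $d$,
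\begin{align*}
\Lambda_0&:\cP_d(K)\to\cP_{d-1}(K\otimes\R^k)&&\text{has norm}\lesssim1,\\
\Lambda_1&:\cP_d(K)\to\cP_{d+q-2}(K\otimes\R^k)&&\text{has norm}\lesssim\theta.
\end{align*}
\item For $G\in\cP_d(K\otimes\R^k)$, one has $\|\delta(\sum_iG_ig_i)\|_2\lesssim\|G\|_2$.
\item For $G\in\cP_d(K\otimes\R^k)$, one has $\|VG\|_2\lesssim\theta\|G\|_2$, where $(VG)_i=\sum_jV_{ij}G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $K=\R$ and $G$ in a single chaos, of order $\nu\le d$. We let the operators $A_{p,r}$ and $B_{p,p'}$ act on some of the variables of a tensor, and as the identity on the others. This does not increase their norms.

1. Let $G=I_\nu(w)$. By \eqref{prod}, $\ip{DG}{DF_i}$ is a combination of multiple integrals of the symmetrizations of $f_i\otimes_rw$, with $r\ge1$. Let $\Lambda_0$ collect the terms with $r=q_i$, and $\Lambda_1$ those with $r<q_i$. The bounds follow from $\|A_{p,p}\|_\op\le1$ and from \eqref{theta}.

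2. The variable $\delta(\sum_iG_ig_i)$ lies in $\cP_{d+q}$. Its scalar product with $G'\in\cP_{d+q}$ is $\sum_iq_i^{-1/2}\E[G_i(\Lambda G')_i]$. Apply Point 1.

3. Let $G_j=I_\nu(w_j)$, and restrict $i$ and $j$ to components of orders $p$ and $p'$ respectively. Applying the product formula twice, we write $(VG)_i$ as a bounded combination of multiple integrals of symmetrized tensors $T_i$. Here $T_i$ is obtained by contracting $r$ variables of $f_i$ with $f_j$, $s$ variables of $w_j$ with $f_j$, and $s'$ variables of $w_j$ with $f_i$, and then summing over $j$. We have $r\ge1$, and the case $r=p=p'$ is absent because $V$ is centered.

We must show that $\|T\|\le\theta\|w\|$. Up to a permutation of variables,
\[
T=A_{p,r+s'}\,A_{p',p'-s}^*\,w .
\]
This gives the bound unless $s=0$ and $r+s'=p$. In that situation there are three cases.
\begin{itemize}
\item If $s'=0$, then $p<p'$ and $T=B_{p,p'}w$.
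\item If $r=p'$, then $p'<p$ and $T=B_{p',p}^*w$.
\item Otherwise $1\le s'<p$ and $1\le r<p'$, and we contract $f_i$ first: $T=A_{p',p'-r}^*A_{p,s'}w$.
\end{itemize}
In each case the bound follows from \eqref{theta}.
\end{proof}

The next lemma integrates by parts without inverting the Malliavin matrix. The inverse is replaced by a finite Neumann series.

\begin{lemma}\label{Libp}
Let $n,s\ge1$ and $G\in\cP_d(K\otimes(\R^k)^{\otimes s})$. Let $\varphi:\R^k\to K$ be smooth and bounded, with bounded derivatives. Then
\[
|\E\ip G{\nabla^s\varphi(F)}|\lesssim\|G\|_2\Big(\|\varphi\|_\infty+\theta^n\sum_{j=1}^s\|\nabla^j\varphi\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
Let $s=1$, and put $\widetilde\nabla\varphi=(\sqrt{q_j}\,\partial_j\varphi)_j$. By duality and the chain rule,
\[
\E\ip G{\widetilde\nabla\varphi(F)}=\E\Big\langle\delta\Big(\sum_iG_ig_i\Big),\varphi(F)\Big\rangle-\E\ip{VG}{\widetilde\nabla\varphi(F)} .
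\]
Apply this identity $n$ times, starting from $(G_j/\sqrt{q_j})_j$. By Lemma~\ref{Lop},
\[
\E\ip G{\nabla\varphi(F)}=\E\ip{G'}{\varphi(F)}+\E\ip{G''}{\nabla\varphi(F)},
\]
where $G'$ and $G''$ have bounded degree, $\|G'\|_2\lesssim\|G\|_2$ and $\|G''\|_2\lesssim\theta^n\|G\|_2$. For $s>1$, apply this identity to $\nabla^{s-1}\varphi$ and use induction.
\end{proof}

\begin{lemma}\label{Lsm}
For $n\ge1$, $t>0$ and continuous $h$ with $|h|\le1$,
\[
|\E P_th(F)-\E h(F)|\lesssim\sqrt t\,(1+\Delta)+\Delta\theta^{2n-2}.
\]
\end{lemma}

\begin{proof}
Let $\chi=\eta(4^{n-1}\tr V^{2n})$, with $\eta$ as in Section~\ref{S:p1}. Point 3 of Lemma~\ref{Lop}, applied to the columns of $V$, gives
\[
\E(1-\chi)\lesssim\E\|V^n\|^2\lesssim\theta^{2n-2}\Delta .
\]
On the event $\{4^{n-1}\tr V^{2n}<1/4\}$, which carries $\chi$ and $D\chi$, we have $\|V\|_\op<1/2$ and $\|D\chi\|\lesssim\|V^{2n-1}\|\,\|DV\|\le\|DV\|$. Use the dual vectors of Section~\ref{S:p1} with $i=k$, and put
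\[
R_a=q_a^{-1/2}\delta(\chi v_a^{(k)})-\chi F_a=q_a^{-1/2}\big(\delta(\chi y_a^{(k)})-\ip{D\chi}{g_a}\big).
\]
By \eqref{sko}, \eqref{dual}, \eqref{VW} and hypercontractivity,
\[
\E\|R\|^2\lesssim\E\big[(1+\|V\|^2)\|DV\|^2+\|V\|^2(1+\|W\|)\big]\lesssim(1+\Delta)^2 .
\]
Integration by parts gives $\E[\chi\,\cL P_sh(F)]=\E\ip R{\nabla P_sh(F)}$. By \eqref{OU}, this is $O((1+\Delta)/\sqrt s)$. Integrate over $0<s<t$, and then remove $\chi$.
\end{proof}

Now define $\cA=\Lambda\circ(-L^{-1})$, $\Gamma_1=F$ and $\Gamma_{j+1}=\cA\Gamma_j$. These are the iterated $\Gamma$ variables of \cite{NP10}. That paper proves that the $j$th cumulant of $\ip xF$ equals $(j-1)!\,\ip{\E\Gamma_j}{x^{\otimes j}}$. In other words, the symmetrization of $\E\Gamma_j$ is $\kappa_j/(j-1)!$.

\begin{lemma}\label{Lcum}
One has $\|\Gamma_{m+1}\|_2\lesssim\omega$. If $\psi$ is smooth and its derivatives of positive order are bounded, then
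\begin{equation}\label{exp}
-\E\cL\psi(F)=\sum_{j=3}^m\frac{\ip{\kappa_j}{\E\nabla^j\psi(F)}}{(j-1)!}+\E\ip{\Gamma_{m+1}}{\nabla^{m+1}\psi(F)} .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{exp} follows from $\E\Gamma_1=0$, $\E\Gamma_2=\mathrm{Id}$ and repeated use of
\[
\E\ip G{\varphi(F)}=\ip{\E G}{\E\varphi(F)}+\E\ip{\cA G}{\nabla\varphi(F)} .
\]
Since $\cA$ annihilates constants, $\Gamma_{m+1}=\cA^{m-1}(\Gamma_2-\mathrm{Id})$. By \eqref{VW}, $\Gamma_2-\mathrm{Id}$ has norm $\lesssim\sqrt\Delta$, and its degree is at most $2q-2$.

Expand each factor $\Lambda$ as $\Lambda_0+\Lambda_1$, and recall that $L^{-1}$ is a contraction of each $\cP_d$. Consider a term with $n_0$ factors $\Lambda_0$ and $n_1$ factors $\Lambda_1$, where $n_0+n_1=m-1$. By Lemma~\ref{Lop}, it vanishes unless $n_0\le2q-2+n_1(q-2)$. This condition reads $m-1\le(q-1)(n_1+2)$, and so forces $n_1\ge M$. Each nonzero term thus has norm $\lesssim\sqrt\Delta\,\theta^M$.
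\end{proof}

\noindent\textbf{End of the proof.} Constants now depend only on $q$ and $M$. Choose
\[
t=\theta^{6M+4},\qquad n=(3M+2)(2m+1).
\]
It suffices to consider continuous $h$ with $|h|\le1$. We have $\Delta\le\theta^{-2M}$ because $\omega\le1$, and $t\le\theta^{M+2}\le\omega$ by \eqref{comp}. Lemma~\ref{Lsm} therefore gives
\begin{equation}\label{sm}
|\E P_th(F)-\E h(F)|\lesssim\omega .
\end{equation}
Let $\psi=\int_t^\infty(P_sh-\gamma(h))\,ds$, so that $-\cL\psi=P_th-\gamma(h)$. By \eqref{OU},
\begin{equation}\label{adm}
\|\nabla\psi\|_\infty\lesssim1,\qquad \|\nabla^j\psi\|_\infty\lesssim t^{-j/2}\quad(j\le2m+1).
\end{equation}
Our choice of $n$ ensures that $\theta^nt^{-j/2}\le1$ in this range. Lemma~\ref{Libp}, with $\varphi=\nabla\psi$, then shows that
\begin{equation}\label{key}
|\E\ip G{\nabla^j\psi(F)}|\lesssim\|G\|_2\qquad(2\le j\le2m+1)
\end{equation}
for all $G$ of degree at most $(m+1)q$. Put $\varphi_j=\ip{\kappa_j}{\nabla^j\psi}$. By \eqref{sm}, \eqref{exp} and \eqref{key},
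\begin{equation}\label{first}
\E h(F)-\gamma(h)=\sum_{j=3}^m\frac{\E\varphi_j(F)}{(j-1)!}+O(\omega),\qquad |\E\varphi_j(F)|\lesssim\|\kappa_j\| .
\end{equation}
In particular, $\TV(F,N)\lesssim\varepsilon+\omega$.

It remains to replace $\E\varphi_j(F)$ by $\gamma(\varphi_j)$. The function $P_1\varphi_j=e^j\ip{\kappa_j}{\nabla^jP_1\psi}$ is bounded by $C\|\kappa_j\|$, by \eqref{OU}. The total variation bound just proved gives
\[
|\E P_1\varphi_j(F)-\gamma(\varphi_j)|\lesssim\|\kappa_j\|(\varepsilon+\omega).
\]
On the other hand,
\[
\varphi_j-P_1\varphi_j=-\cL\ip{\kappa_j}{\nabla^j\zeta},\qquad\text{where}\quad\zeta=\int_0^1e^{js}P_s\psi\,ds .
\]
The function $\zeta$ satisfies \eqref{adm}, and hence \eqref{key}. Apply \eqref{exp} to $\ip{\kappa_j}{\nabla^j\zeta}$, and then \eqref{key} for $\zeta$, with $G=\kappa_j\otimes\kappa_i$ ($3\le i\le m$) and $G=\kappa_j\otimes\Gamma_{m+1}$. We obtain
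\[
|\E\varphi_j(F)-\E P_1\varphi_j(F)|\lesssim\|\kappa_j\|(\varepsilon+\omega).
\]
Finally, Gaussian integration by parts and $\cL H_j=-jH_j$ give
\[
\gamma(\varphi_j)=\int\psi\,\ip{\kappa_j}{H_j}\,d\gamma=\frac{e^{-jt}}j\int h\,\ip{\kappa_j}{H_j}\,d\gamma .
\]
Since $e^{-jt}=1+O(\omega)$, inserting the last estimates in \eqref{first} proves \eqref{edge}. \qed

\section{Concluding remarks on applications}\label{S:app}

Let $\mathcal G$ be a finite simple graph with $k\ge1$ edges and maximal degree $d_{\max}$. Attach independent standard Gaussian vectors $X_u\in\R^n$ to its vertices. The \textsl{masked Wishart matrix} is the vector
\[
F_{uv}=n^{-1/2}\ip{X_u}{X_v},\qquad uv\ \text{an edge of }\mathcal G .
\]
Let $w_j$ be the number of closed walks of length $j$ in $\mathcal G$. Thus $w_3$ is six times the number of triangles, and $w_4$ is comparable to the total number of edges, two-edge paths and four-cycles.

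Brennan, Bresler and Huang \cite[Theorem 2.5]{BBH} proved that $\TV(F,N)\to0$ if $w_3=o(n)$, $w_4=o(n^2)$, and a third condition holds. The third condition forces $d_{\max}=o(\sqrt n)$, and they point out that it is not sharp. They obtain finer results for bipartite graphs. Note that $w_4=o(n^2)$ already implies $d_{\max}=o(n)$. The next statement covers every graph whose degrees stay polynomially below this necessary bound.

\begin{proposition}
Let $a>0$, and suppose that $d_{\max}\le n^{1-a}$. Then, with constants depending only on $a$,
\[
\TV(F,N)\asymp\min\Big(1,\ \sqrt{\frac{w_3}n}+\frac{\sqrt{w_4}}n\Big).
\]
\end{proposition}

\begin{proof}
Let $U_e$ be the adjacency matrix of the single edge $e$. The kernel of $F_e$ is $f_e=U_e\otimes\mathrm{Id}_n/(2\sqrt n)$, which is nonnegative. Since $\sum_eU_e^2$ is the diagonal matrix of degrees, $\theta^2=d_{\max}/(4n)$. The diagram formula gives
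\[
\kappa_j(e_1,\dots,e_j)=\tfrac12\,n^{1-j/2}\sum_\sigma\tr\big(U_{e_1}U_{e_{\sigma(2)}}\cdots U_{e_{\sigma(j)}}\big),
\]
where $\sigma$ runs over the permutations of $\{2,\dots,j\}$. The numbers $\tr(U_{e_1}\cdots U_{e_j})$ lie in $\{0,1,2\}$, and their sum over $e_1,\dots,e_j$ is $w_j$. Hence $\|\kappa_j\|^2\asymp n^{2-j}w_j$ for $j=3,4$.

If $w_4>n^2$, then $\TV(F,N)\gtrsim1$ by Proposition~\ref{P3}. Otherwise $k\le w_4\le n^2$, so that $\theta\le n^{-a/2}\le k^{-a/4}$. The result then follows from Point 2 of Theorem~\ref{T4} and Corollary~\ref{C5}.
\end{proof}

For the complete bipartite graph $K_{b,b}$, with $b\le n^{1-a}$, the rate is $\min(1,b^2/n)$, while $\Delta\asymp b^3/n$. So total variation convergence holds in a range where $\Delta\to\infty$.

The same argument applies to Wishart tensors. Let $F_S=n^{-1/2}\sum_{s\le n}\prod_{i\in S}X_{is}$, where $S$ runs over the $p$-element subsets of $\{1,\dots,b\}$. The kernels are nonnegative, $\theta^2\lesssim b^{p-1}/n$ and $\|\kappa_j\|^2\lesssim n^{2-j}b^{jp/2}$. Moreover $\kappa_3=0$ when $p$ is odd. Corollary~\ref{C5} then gives $\TV(F,N)\lesssim b^{3p/4}/\sqrt n$ for even $p$, and $\TV(F,N)\lesssim b^p/n$ for odd $p$. These are the bounds first proved by De and Kunisky \cite[Theorem 2.5]{DK}.

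\end{document}
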